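\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corl}[theo]{Corollary}
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{claim}{Claim}[theo]
\numberwithin{equation}{section}

\newcommand{\G}{\Gamma}
\newcommand{\W}{\mathcal{W}}
\newcommand{\FW}{\mathcal{FW}}
\newcommand{\Code}{\mathcal{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\defeq}{\coloneqq}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\full}{full}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
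\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\theta}{\vartheta}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Multiplication of weak equivalence classes and amenability]{Multiplication of Weak Equivalence Classes Is Continuous Only for Amenable Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Products of actions turn the compact space $\W_\G$ of weak equivalence classes of measure-preserving actions of a countably infinite group $\G$ into a semigroup. We prove that it is a topological semigroup if and only if $\G$ is amenable. This confirms a conjecture suggested by Bernshteyn and settles a problem of Burton and Kechris for all groups. For nonamenable $\G$, multiplication is not even separately continuous on the free classes, and no other compact topology compatible with weak containment makes it so. The proof builds actions of an arbitrary nonamenable group out of Reed--Solomon codes and establishes a junta theorem for their factors.
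\end{abstract}

\maketitle

\section{Introduction}

\noindent In this paper, $\G$ is a countably infinite group, and an \emph{action} of $\G$ is a measure-preserving action on a standard probability space. Following Kechris \cite{Kec}, we say that an action $\alpha$ is \emph{weakly contained} in an action $\beta$, and write $\alpha \preceq \beta$, if the local statistics of every finite coloring of $\alpha$ can be approximated by those of colorings of $\beta$. (Precise definitions are in \S\ref{subsec:weak}.) Two actions that weakly contain each other are \emph{weakly equivalent}. We write $\W_\G$ for the set of weak equivalence classes $[\alpha]$ of actions on atomless spaces, and $\FW_\G$ for the subset of classes of free actions. Both sets are compact and metrizable in a topology due to Ab\'ert and Elek \cite{AE}. The survey \cite{BK} is a general reference.

The formula $[\alpha] \times [\beta] \defeq [\alpha \times \beta]$ defines a commutative semigroup operation on $\W_\G$, and Burton and Kechris asked whether it is continuous \cite[Problem 10.36]{BK}. It is when $\G$ is amenable, by a theorem of Burton, Kechris, and Tamuz \cite[Theorem 10.37]{BK}. Bernshteyn \cite{Ber} showed that it is not when $\G$ is a Zariski dense subgroup of $\mathrm{SL}_d(\Z)$, $d \geq 2$, and suggested the following.

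\begin{conj}[{\cite[\S1]{Ber}}]\label{conj}
The semigroup $\W_\G$ is topological if and only if $\G$ is amenable.
\end{conj}

Bernshteyn's examples come from expansion in congruence quotients. A general nonamenable group may have no nontrivial finite quotients and no non-Abelian free subgroups, so a different source of actions is needed. We provide one and prove the conjecture.

\begin{theo}\label{theo:main}
Suppose that $\G$ is nonamenable.
\begin{enumerate}[label={\upshape(\arabic*)}]
\item\label{item:square} The squaring map $\fa \mapsto \fa \times \fa$ is discontinuous on $\FW_\G$.
\item\label{item:order} There exist classes $\fa_0 \succeq \fa_1 \succeq \cdots$, $\fb$, and $\fc$ in $\FW_\G$ such that $\fc \preceq \fa_i \times \fb$ for all $i$, whereas
\[
\fc \not\preceq \fa \times \fb \qquad \text{whenever } \fa \preceq \fa_i \text{ for all } i.
\]
Consequently, the map $\fa \mapsto \fa \times \fb$ is discontinuous on $\FW_\G$.
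\end{enumerate}
\end{theo}

The classes $\fa_i$ and $\fb$ are represented by actions whose Koopman representations on mean zero functions embed into a multiple of the regular representation. These actions and their products are therefore mixing and strongly ergodic. The discontinuity in \cite{Ber}, by contrast, is detected by invariant sets in the products.

The first assertion of \ref{item:order} refers only to the order and the multiplication. It shows that continuity cannot be restored by a better choice of topology.

\begin{corl}\label{corl:main}
The following statements are equivalent:
\begin{enumerate}[label={\upshape(\roman*)}]
\item $\G$ is amenable;
\item $\W_\G$ is a topological semigroup;
\item multiplication is separately continuous on $\FW_\G$;
\item multiplication is separately continuous in some compact topology on $\FW_\G$ in which all sets of the form $\{\fa : \fa \preceq \mathfrak{d}\}$ and $\{\fa : \mathfrak{d} \preceq \fa\}$ are closed.
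\end{enumerate}
\end{corl}
\begin{proof}
The implication (i)$\Rightarrow$(ii) is \cite[Theorem 10.37]{BK}, and (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are clear. Suppose that (iv) holds and $\G$ is nonamenable. Let $\fa$ be a cluster point of the sequence in Theorem~\ref{theo:main}\ref{item:order}. Then $\fa \preceq \fa_i$ for all $i$. Since multiplication by $\fb$ is continuous, $\fa \times \fb$ is a cluster point of $(\fa_i \times \fb)_i$. Hence $\fc \preceq \fa \times \fb$, a contradiction.
\end{proof}

As in \cite[Corollary 1.3]{Ber}, part \ref{item:square} has a consequence for co-induction.

\begin{corl}
For every nonamenable $\G$, the co-induction map $\W_\G \to \W_{\G \times \Z/2\Z}$ is discontinuous.
\end{corl}
\begin{proof}
Its composition with restriction to $\G$, which is continuous \cite[Proposition 10.10]{BK}, is the squaring map.
\end{proof}

Here is an outline of the examples. We construct an invariant hypergraph with vertex set $\G$ and label its edges by random vectors in $K^{3r}$, where $K$ is a fixed finite field. Around most vertices, the labels are the values of a polynomial of low degree, twisted by matrices in $\mathrm{SL}_{3r}(\F_2)$. A small random set of vertices is exempt from this constraint. A second action is built in the same way from the dual space. In the product of the two actions we can pair the two labels of each edge. The twists cancel, and the resulting $K$-valued labeling is an untwisted polynomial around most vertices. We show that, as $r \to \infty$, no labeling of this kind can be computed from boundedly much information about each factor, unless it is nearly deterministic. The key step is Theorem~\ref{theo:junta}: a labeling that usually satisfies the constraints of a code of large distance depends, up to a small error, on boundedly many coordinates. The bound does not depend on the size of the alphabet.

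Several ingredients are borrowed. The reduction to step functions and the use of quasirandom groups \cite{Gow} against them are from \cite{Ber}. Codes defined by local constraints on expanding graphs go back to Tanner \cite{Tan} and Sipser and Spielman \cite{SS}; see \cite{Mes} for their description by local systems and \cite{DLZ} for the multiplication property they inherit from Reed--Solomon codes. Austin, Bowen, and Shriver \cite{ABS} used parity check codes to obtain actions of free products of cyclic groups that are not weakly contained in Bernoulli shifts. Their argument, like our Claim~\ref{claim:structure}, is akin to the overlap gap method \cite{GS}. Adding noise to rule out long linear combinations is an idea of H\aa stad \cite{Has}, and the statement of Theorem~\ref{theo:junta} is modeled on Friedgut's theorem \cite{Fri}. The use of one group mapping onto all the groups $\mathrm{SL}_{3r}(\F_2)$ follows Kassabov \cite{Kas}.

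After the preliminaries in Section~\ref{sec:prelim}, we construct the hypergraph in Section~\ref{sec:hyper} and the measures in Section~\ref{sec:riesz}. Section~\ref{sec:junta} proves the junta theorem, and Section~\ref{sec:proof} deduces Theorem~\ref{theo:main} from it.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

The symbol $\avg$ denotes the uniform average over a finite set. For a finite set $B$ and $b \in B$, let $\widehat{b} \in \ell^2(B)$ be the corresponding basis vector. Any two probability vectors in $\ell^2(B)$ are at squared distance at most $2$. If $b$ is a $B$-valued random variable, $\mathcal{F}$ is a $\sigma$-algebra, and $p$ is the minimum of $\PP(b \neq b')$ over all $\mathcal{F}$-measurable $b'$, then
\begin{equation}\label{eq:round}
p \,\leq\, \EE \big\|\widehat{b} - \EE[\,\widehat{b} \mid \mathcal{F}]\big\|^2 \,\leq\, 2p.
\end{equation}
Indeed, $1 - \max_i p_i \leq 1 - \sum_i p_i^2 \leq 2(1 - \max_i p_i)$ for every probability vector $(p_i)$.

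\subsection{Weak containment and the Ab\'ert--Elek topology}\label{subsec:weak}

Let $\alpha$ be an action on $(X, \PP)$, let $S \subset \G$ be finite, and let $c$ be a measurable coloring of $X$ with $k$ colors. The \emph{statistic} of $c$ is the vector
\[
\big(\PP(c(x) = i,\ c(\gamma x) = j)\big)_{\gamma, i, j} \,\in\, [0,1]^{S \times k \times k}.
\]
We compare statistics in the maximum norm. Changing $c$ on a set of measure $p$ changes its statistic by at most $2p$. Let $\theta_{S,k}(\alpha)$ be the closure of the set of all statistics. By definition, $\alpha \preceq \beta$ if $\theta_{S,k}(\alpha) \subseteq \theta_{S,k}(\beta)$ for all $S$ and $k$. Convergence in $\W_\G$ means Hausdorff convergence of each of the sets $\theta_{S,k}$. The space $\W_\G$ is compact \cite[Theorem 1]{AE}, and $\FW_\G$ is closed in it \cite[Corollary 10.7]{BK}. In particular, a decreasing sequence of free classes converges to a free class, whose sets $\theta_{S,k}$ are the intersections of those of the terms.

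\subsection{Step functions}

A function on a product $X \times Y$ is an \emph{$N$-step function} if it has the form $\phi(g(x), g'(y))$, where $g$ and $g'$ are measurable and take at most $N$ values each. We need the following facts.

\begin{theo}[{Bernshteyn \cite[\S3 and Theorem 4.2]{Ber}}]\label{theo:step}
Fix $S$ and $k$.
\begin{enumerate}[label={\upshape(\alph*)}]
\item The statistics of step functions are dense in $\theta_{S,k}(\alpha \times \beta)$.
\item If $\alpha \preceq \alpha'$, then the statistic of any $N$-step function for $\alpha \times \beta$ is a limit of statistics of $N$-step functions for $\alpha' \times \beta$.
\item Suppose that multiplication is continuous on a closed set $\mathcal{X} \subseteq \W_\G \times \W_\G$. Then for each $\epsilon > 0$ there is $N$ such that, whenever $([\alpha],[\beta]) \in \mathcal{X}$, every point of $\theta_{S,k}(\alpha \times \beta)$ is within $\epsilon$ of the statistic of an $N$-step function.
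\end{enumerate}
\end{theo}

\subsection{Two facts about unitary representations}

Let $\lambda$ be the left regular representation of $\G$. If $\kappa$ is contained in a multiple of $\lambda$, then for any finite families of elements $a_e \in \G$ and unitaries $U_e$ on a Hilbert space,
\begin{equation}\label{eq:major}
\|\avg_e \kappa(a_e) \otimes U_e\| \,\leq\, \|\avg_e \lambda(a_e)\|.
\end{equation}
To see this, view a vector as a Hilbert space valued function on $\G$ and apply the triangle inequality at each point.

A finite group is \emph{$D$-quasirandom} if its nontrivial irreducible complex representations have dimension at least $D$. This property passes to finite direct products.

\begin{lemma}\label{lemma:quasi}
Let a $D$-quasirandom group act unitarily on a finite-dimensional Hilbert space with no nonzero invariant vectors. If $M$ is a positive operator and $\overline{M} \defeq \avg_g gMg^{-1}$, then $\|\overline{M}\|_{\mathrm{HS}}^2 \leq (\tr M)^2/D$. In particular, $\avg_g |\langle g\phi, \phi\rangle|^2 \leq \|\phi\|^4/D$ for every vector $\phi$.
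\end{lemma}
\begin{proof}
Each eigenspace of $\overline{M}$ is invariant, so it has dimension at least $D$. Hence all eigenvalues are at most $(\tr M)/D$, and their sum is $\tr M$. For the last assertion, take $M = \langle \cdot, \phi\rangle \phi$ and note that $\|\overline{M}\|_{\mathrm{HS}}^2 = \tr(\overline{M}M)$.
\end{proof}

\section{A hypergraph on \texorpdfstring{$\G$}{the group}}\label{sec:hyper}

\subsection{Parameters}

From now on, $\G$ is nonamenable. Fix a finite symmetric set containing $1$ that generates a nonamenable subgroup $\G_0$. By Kesten's theorem \cite{Kes}, some even convolution power $\mu_0$ of the uniform measure on this set has $\|\lambda(\mu_0)\| \leq 2^{-5}$. Fix an integer $s$ with $|\operatorname{supp} \mu_0| \leq 2^s$, and put $t \defeq 3s + 12$ and $J \defeq \{0, \ldots, t\}$. For a large integer $n$, let
\[
\eta \defeq 2^{-n}, \qquad \mu \defeq \mu_0^{*n}, \qquad S \defeq \operatorname{supp} \mu, \qquad m \defeq \eta^{-3s-10},
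\]
and let $E$ be a set of size $m$. Then $1 \in S$, $|S| \leq \eta^{-s}$, and $\|\lambda(\mu)\| \leq \eta^5$. In particular, every atom of $\mu$ has mass at most $\eta^5$.

The constants implicit in $O(\cdot)$ depend only on $\mu_0$ and $s$. The symbol $o(\cdot)$ refers to $n \to \infty$. Its rate may depend on numerical parameters fixed before $n$ (called $\epsilon$, $\delta$, and $L$ below), but it is uniform in all other data, including alphabets, functions, and finite subsets of $\G$. The phrase ``for large $n$'' has the same uniformity.

Let $H$ be the subgroup of elements of $\G_0$ whose conjugacy class in $\G_0$ is finite.

\begin{lemma}\label{lemma:FC}
We have $\mu(H) \leq \eta^5$ and $(\mu * \mu)(H) \leq \eta^5$. Moreover, $\mu\{a : a^{-1}ca = c'\} = o(1)$, uniformly in $c \in \G_0 \setminus H$ and $c' \in \G$.
\end{lemma}
\begin{proof}
Finitely generated subgroups of $H$ are virtually Abelian, so $H$ is amenable. Thus $\nu(H) = \|\lambda(\nu|_H)\| \leq \|\lambda(\nu)\|$ for every probability measure $\nu$, which gives the first assertion.

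Let $P$ be the Markov operator of $\mu_0$ acting by conjugation on the class of $c$. The probability in question is $\phi(c')$, where $\phi \defeq P^n 1_{\{c\}}$. As $0 \leq P \leq 1$, we have $\langle (1-P)\phi, \phi\rangle \leq 1/(2n)$. So the values of $\phi$ at adjacent points of the Schreier graph differ by $O(n^{-1/2})$. That graph is infinite and connected, and $\sum \phi = 1$. Summing over a connected set of $\lceil n^{1/4} \rceil$ points that contains a maximum of $\phi$ gives $\max \phi = O(n^{-1/4})$.
\end{proof}

\subsection{Sites}

Suppose that we are given elements $a_{e,j} \in S$ for $e \in E$ and $j \in J$, with $a_{e,0} = 1$. The elements of $\G$ are called \emph{vertices} and those of $\Sigma \defeq \G \times E$ are called \emph{sites}. The site $(\gamma, e)$ has \emph{type} $e$, and its \emph{members} are the vertices $\gamma a_{e,j}$, $j \in J$. The group $\G$ acts on vertices and sites by left multiplication. For $\Lambda \subseteq \G$, let $\Sigma(\Lambda)$ be the set of sites with a member in $\Lambda$. Thus
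\[
\Sigma(v) = \{(v a_{e,j}^{-1}, e) : (e,j) \in E \times J\}
\]
for a single vertex $v$. Define
\[
R_e(\Lambda) \defeq \bigcap_{j \in J} \Sigma(a_{e,j}\Lambda) \,\subseteq\, \Sigma(\Lambda).
\]
If each vertex $v$ inspects the sites in $\Sigma(v\Lambda)$, then $R_e(\Lambda)$ is the set of sites inspected by all members of $(1,e)$. Property \ref{H3} below says that, apart from a small exceptional set, a vertex $w$ usually contributes at most the one site $(w,e)$ to it.

\begin{lemma}\label{lemma:hyper}
For large $n$, the elements $a_{e,j}$ can be chosen with the following properties.
\begin{enumerate}[label={\upshape(H\arabic*)}]
\item\label{H1} For all $e$ and $i \neq j$, we have $a_{e,i}^{-1}a_{e,j} \notin H$.
\item\label{H2} For $i \neq j$ and uniformly random $e$, the law of $(a_{e,i}, a_{e,j})$ is within $\eta^4$ in $\ell^1$ of the law of $(a_i, a_j)$, where $a_0 = 1$ and $a_1, \ldots, a_t$ are independent with law $\mu$.
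\item\label{H3} For each finite $\Lambda \subset \G$ there is $\Lambda^* \subset \G$ with $|\Lambda^*| \leq \eta^4|\Lambda|$ such that:
\begin{enumerate}[label={\upshape(\alph*)}]
\item each site outside $\Sigma(\Lambda^*)$ lies in $R_e(\Lambda)$ for $O(\eta m)$ values of $e$;
\item for each $w \notin \Lambda^*$, all but at most $6\eta m$ values of $e$ satisfy
\[
\Sigma(w) \cap R_e(\Lambda) \subseteq \Sigma(\Lambda^*) \cup \{(w,e)\}.
\]
\end{enumerate}
\end{enumerate}
\end{lemma}
\begin{proof}
Choose the tuples $(a_{e,j})_{j \in J}$ independently, each with the law of $(a_j)_{j \in J}$ conditioned on \ref{H1}. By Lemma~\ref{lemma:FC}, the conditioning changes the law by $O(\eta^5)$, and it at most doubles the probability of any event. The empirical law of a pair has expected $\ell^1$ deviation at most $(|S|^2/m)^{1/2} \leq \eta^5$ from its mean. Hence \ref{H2} holds with probability $1 - o(1)$.

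Given $\Lambda$, call a vertex $v$ \emph{popular} if $\mu\{a : a^{-1}v \in \Lambda\} > \eta$. Since $\|\lambda(\mu)1_\Lambda\|^2 \leq \eta^{10}|\Lambda|$, there are at most $\eta^8|\Lambda|$ popular vertices. Call $w$ \emph{degenerate} if the event
\begin{equation}\label{eq:degenerate}
a_j^{-1} w a_i^{-1} a_l \in \Lambda \quad \text{for some distinct } i, j \in J \setminus \{0\} \text{ and some } l \in J
\end{equation}
has unconditioned probability greater than $\eta/2$. For fixed $i$, $j$, $l$, the probability of this membership, as a function of $w$, has $\ell^2$-norm at most $\eta^5|\Lambda|^{1/2}$: average first over $a_j$ if $l = i$, and over $a_i$ otherwise. So there are $O(\eta^8|\Lambda|)$ degenerate vertices. Let $\Lambda^*$ consist of the popular and the degenerate vertices. Part (a) follows from \ref{H2}, because $R_e(\Lambda) \subseteq \Sigma(a_{e,1}\Lambda)$.

For (b), fix $\Lambda$ and $w \notin \Lambda^*$, and order $E$ linearly. If $e$ violates (b), then $R_e(\Lambda)$ contains a site of $\Sigma(w) \setminus \{(w,e)\}$ with no popular member. Let $e'$ be the type of that site. We count separately the values of $e$ for which this happens with $e' < e$, with $e' > e$, and with $e' = e$.

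Conditionally on the tuples indexed by $e' < e$, the first case has probability at most
\[
(t+1)m \cdot 2\big((t+1)\eta\big)^t = O(\eta^2) \leq \eta.
\]
The first count is therefore stochastically dominated by a binomial variable with parameters $m$ and $\eta$. Reversing the order gives the same for the second count. The third case requires \eqref{eq:degenerate} for the tuple indexed by $e$, so the third count is dominated in the same way. By the Chernoff bound, (b) fails for $(w, \Lambda)$ with probability at most $3\exp(-\eta m/3)$.

The three counts depend on $(w, \Lambda)$ only through the set $\{(a,b,c) \in S^3 : a^{-1}wb^{-1}c \in \Lambda\}$, which has at most $2^{\eta^{-3s}}$ possible values. Since $\eta m = \eta^{-3s-9}$, a union bound shows that, with probability $1 - o(1)$, each count is at most $2\eta m$ for all such pairs $(w,\Lambda)$ at once.
\end{proof}

Fix such elements $a_{e,j}$. By \ref{H1}, each site has $t+1$ distinct members, and $|\Sigma(v)| = (t+1)m$. By \ref{H2},
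\begin{equation}\label{eq:gap}
\|\avg_e \lambda(a_{e,i}^{-1}a_{e,j})\| \leq 2\eta^4 \qquad \text{for } i \neq j,
\end{equation}
and the same bound holds for the right regular representation.

\subsection{Convex sets and closed sets}

Put $\deg_\Lambda(w) \defeq |\Sigma(w) \cap \Sigma(\Lambda \setminus \{w\})|$. A finite set $\Lambda \subset \G$ is \emph{convex} if $\deg_\Lambda(w) \leq \eta m$ for all $w \notin \Lambda$. It is \emph{independent} if no site has two members in $\Lambda$.

\begin{lemma}\label{lemma:convex}
For large $n$ and every finite $\Lambda$, at most $\eta^4|\Lambda|$ vertices $w$ have $\deg_\Lambda(w) > \eta m$. Moreover, $\Lambda$ is contained in a convex set of size at most $2|\Lambda|$, and it is itself convex if $|\Lambda| < \eta^{-4}$.
\end{lemma}
\begin{proof}
We have $\deg_\Lambda(w)/m \leq \sum_{i \neq j} \avg_e 1_\Lambda(w a_{e,i}^{-1}a_{e,j})$. By \eqref{eq:gap}, the right side has squared $\ell^2$-norm $O(\eta^8|\Lambda|)$. This gives the first and the last assertions. Now enlarge $\Lambda$ by adding vertices that violate convexity, one at a time. If $\Lambda'$ is the current set, then each added vertex $w$ has $\deg_{\Lambda'}(w) > \eta m$. Hence $|\Lambda' \setminus \Lambda| \leq \eta^4|\Lambda'|$, and the process stops with $|\Lambda'| \leq 2|\Lambda|$.
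\end{proof}

For a finite set $R \subset \Sigma$, let $\full(R) \defeq \{v : \Sigma(v) \subseteq R\}$ be the set of vertices that are \emph{full} in $R$. For $c \leq 4$, say that $R$ is \emph{$c$-closed} if $|\Sigma(v) \cap R| \leq c\eta m$ for all $v \notin \full(R)$. We use three immediate properties without further mention.
\begin{itemize}
\item If $\Lambda$ is convex, then $\Sigma(\Lambda)$ is $1$-closed and $\full(\Sigma(\Lambda)) = \Lambda$.
\item An intersection of $c$-closed sets is $c$-closed. In particular, $R_e(\Lambda)$ is $1$-closed for convex $\Lambda$.
\item If $R$ is $c$-closed and $R'$ is $c'$-closed, where $c + c' \leq 4$, then $R \cup R'$ is $(c+c')$-closed and $\full(R \cup R') = \full(R) \cup \full(R')$.
\end{itemize}

\section{Riesz products}\label{sec:riesz}

\noindent In this section we construct random labelings of the sites with a prescribed law around each vertex. Let $A$ be a finite set and $y \in A^\Sigma$. We write $y_R$ for the restriction of $y$ to $R \subseteq \Sigma$, and we let $\G$ act by $(\gamma y)_{\gamma\sigma} \defeq y_\sigma$. The \emph{view} of $y$ from a vertex $v$ is the array $y|_v \in A^{E \times J}$ given by
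\[
y|_v(e,j) \defeq y_{(v a_{e,j}^{-1},\, e)}.
\]
The restriction of an array to $E \times \{j\}$ is its \emph{layer} $j$. Put
\[
d \defeq 5\eta m.
\]
A \emph{local density} is the density $h$, with respect to the uniform probability measure on $A^{E \times J}$, of a law under which any $d$ coordinates are independent and uniform.

\begin{prop}\label{prop:riesz}
For any family $(h_v)_{v \in \G}$ of local densities, there is a unique probability measure $\PP$ on $A^\Sigma$ such that, for each $4$-closed $R$, the law of $y_R$ has density
\[
\prod_{v \in \full(R)} h_v(y|_v)
\]
with respect to the uniform measure.
\end{prop}
\begin{proof}
Let $R$ be $4$-closed and let $\Lambda \supsetneq \full(R)$ be finite. By Lemma~\ref{lemma:convex}, the set $\Lambda_1 \defeq \Lambda \setminus \full(R)$ contains a vertex $w$ with $\deg_{\Lambda_1}(w) \leq \eta m$. At most $4\eta m + \eta m = d$ sites of $\Sigma(w)$ lie in $R \cup \Sigma(\Lambda \setminus \{w\})$. Averaging $\prod_{v \in \Lambda} h_v(y|_v)$ over the other coordinates in $\Sigma(w)$ therefore just deletes the factor $h_w$. By induction, averaging over all coordinates outside $R$ leaves $\prod_{v \in \full(R)} h_v(y|_v)$. So the proposed densities are consistent, and taking $R = \varnothing$ shows that they have mass $1$. Every finite set of sites lies in a $1$-closed set, so Kolmogorov's extension theorem applies.
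\end{proof}

We call $\PP$ the \emph{Riesz product} of the family $(h_v)$, or of $h$ when all $h_v$ equal $h$. Let $\Pi_R$ denote conditional expectation given $y_R$.

\begin{prop}\label{prop:props}
Riesz products have the following properties.
\begin{enumerate}[label={\upshape(\alph*)}]
\item If $R$ is $4$-closed and no member of $\sigma \in R$ is full in $R$, then $y_\sigma$ is uniform and independent of $y_{R \setminus \{\sigma\}}$.
\item If $R$ and $R'$ are $2$-closed, then $\Pi_R\Pi_{R'} = \Pi_{R \cap R'}$.
\item If all $h_v$ are equal and $|A| \geq 2$, then $\PP$ is invariant and the action is free. Its Koopman representation $\kappa$, restricted to the mean zero functions, embeds into a multiple of $\lambda$.
\end{enumerate}
\end{prop}
\begin{proof}
In (a), the density of $y_R$ does not involve $y_\sigma$. In (b), the density of $y_{R \cup R'}$ is a function of $y_R$ times a function of $y_{R'}$, so $y_R$ and $y_{R'}$ are conditionally independent given $y_{R \cap R'}$.

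Invariance in (c) follows from uniqueness. By (a), any four coordinates are independent and uniform. For $\gamma \neq 1$, choose infinitely many disjoint pairs $\{\sigma, \gamma\sigma\}$. The events $y_\sigma \neq y_{\gamma\sigma}$ are pairwise independent and have probability at least $1/2$, so $\gamma y \neq y$ almost surely. Finally, for $2$-closed $R$, let $\mathcal{L}_R$ be the space of functions of $y_R$ killed by $\Pi_{R'}$ for all $2$-closed $R' \subsetneq R$. These spaces span a dense subspace of $L^2$, they are pairwise orthogonal by (b), and $\mathcal{L}_\varnothing$ consists of the constants. The group permutes them, and each nonempty $R$ has finite stabilizer. So the mean zero functions form a direct sum of representations induced from finite subgroups.
\end{proof}

\section{A junta theorem}\label{sec:junta}

\subsection{Statement}

Let $B$ be a finite set. A \emph{$B$-labeling} of an action on $X$ is a family $F = (F_\sigma)_{\sigma \in \Sigma}$ of measurable maps $X \to B$ with $F_{\gamma\sigma}(\gamma x) = F_\sigma(x)$. It is determined by the maps $F_{(1,e)}$, which can be arbitrary. Its views satisfy $F|_v(x) = F|_1(v^{-1}x)$. A \emph{code} is a nonempty set $\Code \subseteq B^{E \times J}$ any two distinct elements of which agree in at most $10\eta m$ positions of each layer. For $\Lambda \subset \G$, put
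\[
\Lambda_e \defeq \{w \in \Lambda : a_{e,1}^{-1} w a_{e,1} \in \Lambda\}.
\]

\begin{theo}\label{theo:junta}
For all $\epsilon$, $\delta \in (0,1)$, there is an integer $L$ such that the following holds for large $n$. Let $A$ and $B$ be finite sets, let $h \geq \epsilon$ be a local density on $A^{E \times J}$, and let $\Code \subseteq B^{E \times J}$ be a code. Suppose that $F$ is a $B$-labeling of the Riesz product of $h$ with $\PP(F|_1 \notin \Code) \leq \delta$. Then there are an independent set $\Lambda \subset \G$ with $|\Lambda| \leq L$ and maps $g_e \colon A^\Lambda \to B$ such that $g_e$ depends only on the coordinates in $\Lambda_e$ and
\[
\avg_e \PP\big(F_{(1,e)} \neq g_e(y_{\Lambda \times \{e\}})\big) = O(\delta).
\]
\end{theo}

We stress that the constant in $O(\delta)$ does not depend on $\epsilon$.

For the rest of this section, fix $h \geq \epsilon$, $\Code$, and $F$, and write $\xi_e \defeq \widehat{F_{(1,e)}}$. Every finite configuration has positive probability, since $h > 0$. A \emph{$\delta$-window} is a convex set $\Lambda$ for which some $\Code$-valued function $f$ of $y_{\Sigma(\Lambda)}$ satisfies $\PP(f \neq F|_1) \leq \delta$. We describe two operations on windows. One reduces the error at the expense of size, and the other reduces the size at the expense of error.

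\subsection{Decoding}

\begin{lemma}\label{lemma:site}
If $\Lambda$ is a $\delta$-window, then $\EE\|\xi_e - \Pi_{R_e(\Lambda)}\xi_e\|^2 \leq 2(t+1)\delta$ for all $e$.
\end{lemma}
\begin{proof}
For each $j$, the value $F_{(1,e)} = F|_{a_{e,j}}(e,j)$ agrees with a function of $y_{\Sigma(a_{e,j}\Lambda)}$ with probability at least $1 - \delta$. The projections $\Pi_{\Sigma(a_{e,j}\Lambda)}$ commute and their product is $\Pi_{R_e(\Lambda)}$. Thus $1 - \Pi_{R_e(\Lambda)} \leq \sum_j (1 - \Pi_{\Sigma(a_{e,j}\Lambda)})$, and we apply \eqref{eq:round}.
\end{proof}

\begin{lemma}\label{lemma:decode}
If $\PP(F|_1 \notin \Code) \leq \delta$ and $\Lambda$ is a $1/10$-window, then there is a $(\delta + o(1))$-window of size at most $2\eta^{-s}|\Lambda|$.
\end{lemma}
\begin{proof}
Let $f$ witness that $\Lambda$ is a window, and let $\chi$ be the indicator of $\{f \neq F|_1\}$. The word $(f(a_{e,1}^{-1}y)(e,1))_{e \in E}$ differs from layer $0$ of $F|_1$ in a fraction at most $\avg_e \kappa(a_{e,1})\chi$ of the positions. By \eqref{eq:gap} and Proposition~\ref{prop:props}(c), this average is below $1/5$ with probability $1 - o(1)$. If, in addition, $F|_1 \in \Code$, then $F|_1$ is the codeword whose layer $0$ is nearest to our word. The word is a function of $y_{\Sigma(S\Lambda)}$, so it remains to enlarge $S\Lambda$ to a convex set.
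\end{proof}

\subsection{Shrinking a window}

\begin{lemma}\label{lemma:shrink}
There is a constant $C_0 = O(1)$, $C_0 \geq 1$, such that, for each $\delta \in (0,1)$ and large $n$, if $\Lambda$ is a $\delta$-window, then there is a $C_0\delta$-window of size at most $\eta|\Lambda| + 2(t+1)/(\epsilon\delta)$.
\end{lemma}
\begin{proof}
We condition on the sites around a small set $\Lambda'$. We then show that only boundedly many further vertices matter, and that they can be confined to a small deterministic set.

Let $f$ witness that $\Lambda$ is a $\delta$-window, and write $R_e \defeq R_e(\Lambda)$. By Lemmas~\ref{lemma:hyper} and~\ref{lemma:convex}, there is a convex set $\Lambda'$ with $|\Lambda'| \leq 4\eta^4|\Lambda|$ that contains $\Lambda^*$ and every $w$ with $\deg_\Lambda(w) > \eta m$. Put
\[
Z \defeq \Sigma(\Lambda') \qquad \text{and} \qquad W \defeq \Lambda \setminus \Lambda'.
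\]
Each $v \notin \Lambda'$ has $\deg_\Lambda(v) + \deg_{\Lambda'}(v) \leq 2\eta m$. So for every $D \subseteq W$, the set $\Sigma(\Lambda' \cup D)$ is $2$-closed, and its full vertices are exactly those in $\Lambda' \cup D$.

Let $\mathcal{H}$ be the space of families $(x_e)_{e \in E}$ in $\ell^2(B)$, with squared norm $\avg_e\|x_e\|^2$. To $c \in \Code$ we associate $\widehat{c} \defeq (\widehat{c(e,0)})_e \in \mathcal{H}$. Distinct codewords give points at distance greater than $1$. Define
\[
G_e \defeq \Pi_{R_e}\xi_e \qquad \text{and} \qquad G \defeq (G_e)_{e \in E}.
\]
Each $G_e$ is a random probability vector, and $\EE\|G - \widehat{f}\|^2 = O(\delta)$ by Lemma~\ref{lemma:site}. A subscript $z$ indicates conditioning on $y_Z = z$. Let
\[
\rho(z) \defeq \EE_z\|G - \widehat{f}\|^2,
\]
and call $z$ \emph{good} if $\rho(z) \leq 10^{-4}$. Then $y_Z$ is good with probability $1 - O(\delta)$.

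\begin{claim}\label{claim:conc}
If each $\phi_e$ is a function of $y_{R_e}$ with values in $[0,2]$, then $\operatorname{Var}_z(\avg_e\phi_e) = O(\eta)$ for every $z$.
\end{claim}
\begin{proof}
The operators $\Pi_{R_e \cup Z}$ are commuting projections on $L^2(\PP_z)$. By \ref{H3}(a), there is $C = O(1)$ such that the product of these projections over any set of more than $C\eta m$ indices is the projection onto the constants. Diagonalizing them simultaneously, we see that their average has norm at most $C\eta$ on the mean zero functions. So $\phi \defeq \avg_e(\phi_e - \EE_z\phi_e)$ satisfies, in $L^2(\PP_z)$,
\[
\|\phi\|^2 = \avg_e \langle \phi_e, \Pi_{R_e \cup Z}\phi\rangle \leq 2\big(\avg_e\|\Pi_{R_e \cup Z}\phi\|^2\big)^{1/2} \leq 2\sqrt{C\eta}\,\|\phi\|. \qedhere
\]
\end{proof}

For a $2$-closed set $Q \supseteq Z$, let $\psi_z(Q) \defeq \EE_z\|G - \Pi_Q G\|^2$. For $w \in W$, let
\[
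Q_w \defeq \Sigma\big(\Lambda' \cup (W \setminus \{w\})\big) \qquad \text{and} \qquad P_w \defeq \Sigma(w) \setminus Q_w.
\]

\begin{claim}\label{claim:structure}
For each good $z$, there are a set $D_z \subseteq W$ and a $\Code$-valued function $f_z$ of $y_{\Sigma(\Lambda' \cup D_z)}$ such that $\PP_z(f_z \neq f) \leq 16\rho(z) + o(1)$ and $\psi_z(Q_w) > 1/20$ for all $w \in D_z$.
\end{claim}
\begin{proof}
Let $\mathcal{Q}$ be the family of $2$-closed sets $Q \supseteq Z$ with $\psi_z(Q) \leq 1/20$. It contains $\Sigma(\Lambda' \cup W)$. Take any $Q \in \mathcal{Q}$. Since $\Pi_Q G_e = \Pi_{Q \cap R_e}G_e$ is a function of $y_{R_e}$, Claim~\ref{claim:conc} gives $\PP_z(\|G - \Pi_Q G\| \geq 1/4) = o(1)$. Also, $\PP_z(\|G - \widehat{f}\| \geq 1/4) \leq 16\rho(z)$. Outside these two events, $f$ equals the codeword $f_Q$ nearest to $\Pi_Q G$. Thus
\[
\PP_z(f_Q \neq f) \leq 16\rho(z) + o(1).
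\]
As $f_Q$ is a function of $y_Q$, the bound on $\psi_z(Q)$ improves to
\begin{equation}\label{eq:improve}
\psi_z(Q) \leq \EE_z\|G - \widehat{f_Q}\|^2 \leq 66\rho(z) + o(1) < 1/100 \qquad \text{for all } Q \in \mathcal{Q}.
\end{equation}
Proposition~\ref{prop:props}(b) gives $\psi_z(Q \cap Q') \leq \psi_z(Q) + \psi_z(Q')$. By \eqref{eq:improve}, the family $\mathcal{Q}$ is closed under pairwise intersections, so it has a least element $Q$. Write $\full(Q) = \Lambda' \cup D_z$ with $D_z \subseteq W$.

Suppose that some $\sigma \in Q$ has no member in $\full(Q)$. Then $Q \setminus \{\sigma\}$ is $2$-closed and contains $Z$. Deleting $\sigma$ affects $\Pi_Q G_e$ only if $\sigma \in R_e$, so by \ref{H3}(a) it increases $\psi_z$ by $O(\eta)$. By \eqref{eq:improve}, this contradicts the minimality of $Q$. Hence $Q = \Sigma(\Lambda' \cup D_z)$, and we set $f_z \defeq f_Q$. If $w \in D_z$, then $Q \not\subseteq Q_w$, so $Q_w \notin \mathcal{Q}$.
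\end{proof}

Let $w \in W$. We have $R_e \subseteq Q_w \cup P_w$ for all $e$, and \ref{H3}(b) gives
\begin{equation}\label{eq:diag}
R_e \cap P_w \subseteq \{(w,e)\} \qquad \text{for all but at most } 6\eta m \text{ values of } e.
\end{equation}
Let $E_w \defeq \{e : R_e \cap P_w = \{(w,e)\}\}$. If $e \in E_w$, then $w$ is the only member of $(w,e)$ in $\Lambda \cup \Lambda'$, and $P_w \not\subseteq R_e$. Therefore,
\begin{equation}\label{eq:loose}
\text{if } e \in E_w, \text{ then no member of } (w,e) \text{ is full in } R_e \text{ or in } Z.
\end{equation}
Put $\nabla_{w,e} \defeq G_e - \Pi_{Q_w}G_e$ for $e \in E_w$, and $\nabla_{w,e} \defeq 0$ otherwise. For $e \in E_w$, Proposition~\ref{prop:props} shows that $\Pi_{Q_w}G_e$ is just the uniform average of $G_e$ over the coordinate $(w,e)$. Define the \emph{influence} $I_w \defeq \avg_e\|\nabla_{w,e}\|^2$. By \eqref{eq:diag} and Claim~\ref{claim:structure},
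\begin{equation}\label{eq:influence}
\EE_z I_w \geq 1/20 - o(1) \qquad \text{if } z \text{ is good and } w \in D_z.
\end{equation}

\begin{claim}\label{claim:few}
If $z$ is good, then $|D_z| \leq 1/\epsilon$.
\end{claim}
\begin{proof}
Write $h = \epsilon + (1-\epsilon)h'$, where $h'$ is again a local density. Let $\omega \subseteq W$ contain each vertex independently with probability $\epsilon$. Let $\PP^\omega$ be the Riesz product with local density $1$ on $\omega$, $h'$ on $W \setminus \omega$, and $h$ elsewhere. Then $\PP$ is the mixture of the measures $\PP^\omega$, and $y_Z$ has the same law under all of them. So $\PP_z$ is the mixture of the measures $\PP^\omega_z$ with the same weights. Put $\rho^\omega \defeq \EE^\omega_z\|G - \widehat{f}\|^2$. We first show that
\begin{equation}\label{eq:defect}
\EE^\omega_z I_w \leq 20\rho^\omega \qquad \text{for all } w \in \omega.
\end{equation}
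Only the coordinates in $Q_w \cup P_w$ matter here. Under $\PP^\omega_z$, those in $P_w$ are independent, uniform, and independent of $y_{Q_w}$. Split $E_w$ into ten parts of size at most $\lceil m/10\rceil$. For one part $E'$, resample the coordinates $(w,e)$ with $e \in E'$, and let $G'$ and $f'$ be the new values of $G$ and $f$. By \eqref{eq:diag}, we have $\|G - G'\|^2 \leq 2(1/10 + o(1)) \leq 1/4$. It follows that
\[
\|G - G'\| \leq \|G - \widehat{f}\| + \|G' - \widehat{f'}\|.
\]
Indeed, this is the triangle inequality if $f = f'$, and otherwise the right side exceeds $1/2$. Hence
\[
\frac{2}{m}\sum_{e \in E'} \EE^\omega_z\|\nabla_{w,e}\|^2 \leq \EE^\omega_z\|G - G'\|^2 \leq 4\rho^\omega.
\]
Summing over the ten parts gives \eqref{eq:defect}.

Now suppose that $D_z$ has a subset $D$ of size $\lceil 1/\epsilon\rceil$. For each $w \in D$, the variance of $\EE^\omega_z I_w$ as a function of $\omega$ is at most $\operatorname{Var}_z I_w$, which is $O(\eta)$ by Claim~\ref{claim:conc}. By \eqref{eq:influence}, with probability $1 - o(1)$ we have $\EE^\omega_z I_w \geq 1/25$ for all $w \in D$. Moreover, $\omega$ meets $D$ with probability at least $1 - \exp(-1)$. By \eqref{eq:defect}, $\rho^\omega \geq 1/500$ with probability at least $1/2$. Thus $\rho(z) \geq 10^{-3}$, and $z$ is not good.
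\end{proof}

If $z$ is not good, let $D_z \defeq \varnothing$ and let $f_z$ be a constant codeword. Define $f^* \defeq f_{y_Z}$ and $U \defeq \Lambda' \cup D_{y_Z}$. By Claim~\ref{claim:structure},
\begin{equation}\label{eq:fstar}
\PP(f^* \neq F|_1) = O(\delta).
\end{equation}
It remains to replace the random set $U$ by a deterministic one. Let
\[
p(v) \defeq \PP(v \in U) \qquad \text{and} \qquad q(w) \defeq \sum_{j \in J}\avg_e p(a_{e,1}^{-1} w a_{e,j}).
\]
By Claim~\ref{claim:few}, $\sum_w q(w) \leq (t+1)(|\Lambda'| + 1/\epsilon)$. So there is a convex set $\Lambda'' \supseteq \Lambda' \cup \{w : q(w) > \delta\}$ with
\[
|\Lambda''| \leq 2|\Lambda'| + \frac{2(t+1)(|\Lambda'| + 1/\epsilon)}{\delta} \leq \eta|\Lambda| + \frac{2(t+1)}{\epsilon\delta}.
\]

\begin{claim}\label{claim:confine}
The event $\Omega \defeq \{U \not\subseteq \Lambda''\}$ has probability $O(\delta)$.
\end{claim}
\begin{proof}
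Partition $\Omega$ into events $\Omega_w$, $w \in W \setminus \Lambda''$, determined by $y_Z$, so that $w \in U$ on $\Omega_w$. Put $\zeta_e \defeq \sum_w 1_{\Omega_w}\nabla_{w,e}$. Since $Z \subseteq Q_w$, we have $\EE\langle G_e, \zeta_e\rangle = \EE\|\zeta_e\|^2$, and \eqref{eq:influence} yields
\[
\avg_e \EE\langle G_e, \zeta_e\rangle \geq \PP(\Omega)/25.
\]
Let $\xi^*_e(y)$ be the basis vector corresponding to $f^*(a_{e,1}^{-1}y)(e,1)$. This is the guess for $\xi_e$ made at the vertex $a_{e,1}$. By \eqref{eq:fstar} and Lemma~\ref{lemma:site}, $\EE\|G_e - \xi^*_e\|^2 = O(\delta)$. As $\EE\|\zeta_e\|^2 \leq 2\PP(\Omega)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:omega}
\PP(\Omega)/25 \leq O\big(\sqrt{\delta\,\PP(\Omega)}\big) + \avg_e\EE\langle \xi^*_e, \zeta_e\rangle.
\end{equation}

Fix $e$, and consider an event $\mathcal{A} \subseteq \Omega_w$ obtained by specifying $y_Z$ and $y_{a_{e,1}Z}$. On $\mathcal{A}$, the set $U' \defeq a_{e,1}U(a_{e,1}^{-1}y)$ is constant, and $1_{\mathcal{A}}\xi^*_e$ is a function of $y_{Z \cup \Sigma(U')}$. Suppose that $e \in E_w$ and that $(w,e)$ has no member in $U'$. Then $1_{\mathcal{A}}\xi^*_e$ does not involve the coordinate $(w,e)$. By \eqref{eq:loose}, no member of $(w,e)$ is full in the $4$-closed set $Z \cup R_e \cup \Sigma(U')$. Proposition~\ref{prop:props}(a) lets us average over this coordinate first, and we get $\EE[1_{\mathcal{A}}\langle \xi^*_e, \zeta_e\rangle] = 0$. The same is trivially true if $e \notin E_w$. In all remaining cases we use the bound $\langle \xi^*_e, \zeta_e\rangle \leq 1$. Writing $\chi_v$ for the indicator of $\{v \in U\}$, we obtain
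\[
\avg_e\EE\langle \xi^*_e, \zeta_e\rangle \leq \sum_{j \in J}\avg_e\sum_w \big\langle 1_{\Omega_w},\ \kappa(a_{e,1})\chi_{a_{e,1}^{-1}wa_{e,j}}\big\rangle.
\]
Split $\chi_v = p(v) + \chi^0_v$. The constant parts contribute $\sum_w \PP(\Omega_w)q(w) \leq \delta$. In $L^2(\PP) \otimes \ell^2(\G)$, the vector $(1_{\Omega_w})_w$ has norm at most $1$. The vector $(\chi^0_v)_v$ has mean zero entries and squared norm at most $\sum_{v \in W}p(v) \leq 1/\epsilon$. Each map $w \mapsto a_{e,1}^{-1}wa_{e,j}$ induces a unitary on $\ell^2(\G)$. So by \eqref{eq:major}, \eqref{eq:gap}, and Proposition~\ref{prop:props}(c), the mean zero parts contribute at most $2(t+1)\eta^4\epsilon^{-1/2} = o(1)$. The last term of \eqref{eq:omega} is thus at most $2\delta$, and the claim follows.
\end{proof}

The event $\Omega$ is determined by $y_Z$, and outside it $f^*$ is a function of $y_{\Sigma(\Lambda'')}$. By \eqref{eq:fstar} and Claim~\ref{claim:confine}, the set $\Lambda''$ is an $O(\delta)$-window. This proves Lemma~\ref{lemma:shrink}.
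\end{proof}

\subsection{Proof of Theorem~\ref{theo:junta}}

We may assume that $2\delta C_0^{s+1} \leq 1/10$, since otherwise the conclusion is trivial. Put $L_0 \defeq 2(t+1)/(\epsilon\delta)$ and $L \defeq \lceil 4L_0\rceil$. Measurable functions can be approximated by functions of finitely many coordinates, so $2\delta$-windows exist. Let $\ell$ be the least size of one. Applying Lemma~\ref{lemma:shrink} $s+1$ times gives a $2\delta C_0^{s+1}$-window $\Lambda$ with $|\Lambda| \leq \eta^{s+1}\ell + 2L_0$. By Lemma~\ref{lemma:decode} and minimality, $\ell \leq 2\eta^{-s}|\Lambda|$. Hence $|\Lambda| \leq 2\eta|\Lambda| + 2L_0$, and so $|\Lambda| \leq L$.

We next observe that, for any set $\Lambda$ of size at most $L$, all but $o(m)$ values of $e$ satisfy
\begin{equation}\label{eq:final}
R_e(\Lambda) \subseteq \Lambda_e \times \{e\} \qquad \text{and} \qquad \Lambda_e \text{ is independent}.
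\end{equation}
Indeed, $\Lambda^*$ is empty for large $n$, so \ref{H3}(b) gives $R_e(\Lambda) \subseteq \Lambda \times \{e\}$ with $o(m)$ exceptions. If $(w,e) \in R_e(\Lambda)$, then $a_{e,1}^{-1}wa_{e,l} \in \Lambda$ for some $l \in J$. For $w \in \Lambda$ and $l \neq 1$, this happens for only $o(m)$ values of $e$, by \ref{H2} and since the atoms of $\mu$ are small. This proves the inclusion. If distinct $w$, $w' \in \Lambda$ are members of one site, then $c \defeq w^{-1}w' \in \G_0 \setminus H$ by \ref{H1}. They can both lie in $\Lambda_e$ only if $a_{e,1}^{-1}ca_{e,1} \in \Lambda^{-1}\Lambda$. By Lemma~\ref{lemma:FC} and \ref{H2}, this too happens for only $o(m)$ values of $e$.

Apply this to our window $\Lambda$. For each $e$ satisfying \eqref{eq:final}, Lemma~\ref{lemma:site} and \eqref{eq:round} give a function of $y_{\Lambda_e \times \{e\}}$ that equals $F_{(1,e)}$ with probability $1 - O(\delta)$. At least $2^{-L-1}m$ of these indices share the same set $\Lambda_e$, say $\Lambda^\circ$. By Markov's inequality, with probability $1 - O(\delta)$, we have $F|_1 \in \Code$ and the guesses are right for at least two thirds of those indices. As $10\eta m = o(2^{-L}m)$, the codeword nearest to the guesses is then $F|_1$. The set $\Lambda^\circ$ is convex by Lemma~\ref{lemma:convex}, so it is an independent $O(\delta)$-window of size at most $L$.

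Finally, replace $\Lambda$ by $\Lambda^\circ$. Lemma~\ref{lemma:site} and \eqref{eq:round} provide the maps $g_e$ for the indices satisfying \eqref{eq:final}, and we take $g_e$ to be constant for the remaining $o(m)$ indices. \qed

\section{Proof of Theorem~\ref{theo:main}}\label{sec:proof}

\subsection{Twisted Reed--Solomon codes}

We use the following result.

\begin{theo}[{Ershov--Jaikin-Zapirain \cite[Theorem 1.1]{EJ}}]
If $R$ is a finitely generated associative unital ring, then the group $\mathrm{EL}_3(R)$ generated by the elementary $3 \times 3$ matrices has property~\textup{(T)}.
\end{theo}

Let $\Delta \defeq \mathrm{EL}_3(\F_2\langle x_1, x_2\rangle)$, and fix a finite symmetric generating set $T \ni 1$ of $\Delta$. In any unitary representation of $\Delta$, the projection $\Pi_\Delta$ onto the invariant vectors satisfies
\begin{equation}\label{eq:T}
\|\phi - \Pi_\Delta\phi\| = O\big(\max_{\tau \in T}\|\tau\phi - \phi\|\big).
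\end{equation}
The ring $M_r(\F_2)$ is generated by a diagonal matrix unit and a cyclic permutation matrix. So $\Delta$ maps onto $\Delta_r \defeq \mathrm{EL}_3(M_r(\F_2)) = \mathrm{SL}_{3r}(\F_2)$. The groups $\Delta_r$ are pairwise nonisomorphic non-Abelian simple groups, so $\Delta$ maps onto every finite product of distinct ones. By Jordan's theorem on finite linear groups, there are numbers $D(r) \to \infty$ such that $\Delta_i$ is $D(r)$-quasirandom for all $i \geq r$.

Let $K$ be the smallest field of characteristic $2$ with at least $(t+1)m$ elements. Since $m$ is a power of $2$, we may identify $E$ with an additive subgroup of $K$. Choose $u_0 = 0, u_1, \ldots, u_t \in K$ in distinct cosets of $E$. Choose $\tau_e \in T$ for $e \in E$ so that each element of $T$ occurs at least $m/(2|T|)$ times. Put $\tau_{e,1} \defeq \tau_e$, and $\tau_{e,j} \defeq 1$ for $j \neq 1$. For a finite-dimensional $K$-linear representation $A$ of $\Delta$, define
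\[
\Code_\ell(A) \defeq \big\{ \big(\tau_{e,j}\,p(e + u_j)\big)_{(e,j) \in E \times J} \,:\, p \text{ is a polynomial of degree} < \ell \text{ with coefficients in } A\big\}.
\]
The points $e + u_j$ are distinct, so any $d$ coordinates of a uniformly random element of $\Code_d(A)$ are independent and uniform. Given $\epsilon \in (0,1)$, let $h_A$ be the density of
\[
(1-\epsilon)\cdot\mathrm{Unif}(\Code_d(A)) \,+\, \epsilon\cdot\mathrm{Unif}(A^{E \times J}).
\]
This is a local density with $h_A \geq \epsilon$. Let $\alpha(A)$ be the action of $\G$ on its Riesz product.

Put $\Code \defeq \Code_{2d}(K)$, where $\Delta$ acts trivially on $K$. Every layer of an element of $\Code$ belongs to the set $\mathcal{D} \subseteq K^E$ of restrictions of polynomials of degree less than $2d = 10\eta m$. Distinct such polynomials agree in fewer than $10\eta m$ points, so $\Code$ is a code.

Let $V_r^+ \defeq K^{3r}$, with $\Delta$ acting through $\Delta_r$, and let $V_r^-$ be the dual representation. A representation has \emph{level $r$} if it is a finite direct sum of representations $V_i^\pm$ with distinct indices $i \geq r$. If $A$ has level $r$ and $|\Lambda| \leq L$, then
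\begin{equation}\label{eq:orbit}
\text{one $\Delta$-orbit covers a fraction at least } 1 - |K|^L 2^{-r} \text{ of } A^\Lambda.
\end{equation}
Indeed, a point of $(V_i^\pm)^\Lambda$ is a tuple of $|\Lambda|\log_2|K|$ vectors in $\F_2^{3i}$ or its dual. The linearly independent tuples form one $\Delta_i$-orbit, and the others make up a fraction at most $|K|^L2^{-3i}$. Now sum over $i \geq r$ and recall that $\Delta$ maps onto the product of the relevant groups $\Delta_i$.

\subsection{The main lemma}

\begin{lemma}\label{lemma:main}
Let $\delta > 0$ be sufficiently small and put $\epsilon \defeq \delta/12$. Let $n$ be sufficiently large, and then let $r_0$ be sufficiently large. For every $N$, there is $r \geq r_0$ with the following property. Suppose that $A_1$ has level $r$, that $A_2$ has level $r_0$, and that $F$ is a $K$-labeling of $\alpha(A_1) \times \alpha(A_2)$ such that each $F_{(1,e)}$ is an $N$-step function and $\PP(F|_1 \notin \Code) \leq \delta$. Then there are constants $b_e \in K$ with
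\[
\avg_e\PP(F_{(1,e)} \neq b_e) \leq 1/10.
\]
\end{lemma}
\begin{proof}
Put $A \defeq A_1 \oplus A_2$. The product action is the Riesz product of the local density $h \defeq h_{A_1} \otimes h_{A_2} \geq \epsilon^2$. Theorem~\ref{theo:junta}, applied with $\epsilon^2$ and $\delta$, provides $L$, $\Lambda$, and maps $g_e \colon A^\Lambda \to K$. Note that $L$ does not depend on $n$, $A_1$, $A_2$, or $N$. The set $\Lambda$ is independent and convex, so the views $y|_w$, $w \in \Lambda$, are independent with density $h$.

Let $p(e) \defeq y_{\Lambda \times \{e\}} \in A^\Lambda$. Thus $p = (p(e))_{e \in E}$ consists of the layers $0$ of these views. The groups $\Delta$ and $\Sym(\Lambda)$ act on $A^\Lambda$, and their actions commute. When they act on all entries of $p$ simultaneously, both preserve the law of $p$. Translating the variable by $u_1$ preserves the law of a uniformly random polynomial of degree less than $d$, so the layers $1$ of the views have the joint law of $(\tau_e p(e))_{e \in E}$. Define
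\[
\Phi(p) \defeq \big(\widehat{g_e(p(e))}\big)_{e \in E}.
\]
This is a unit vector in the space of square integrable functions of $p$ with values in the space $\mathcal{H}$ from Section~\ref{sec:junta}. The groups $\Delta$ and $\Sym(\Lambda)$ act unitarily on that space through their actions on $p$.

\begin{claim}\label{claim:twist}
For each $\tau \in T$, there is $\pi \in \Sym(\Lambda)$ with $\|\tau\Phi - \pi\Phi\|^2 = O(\delta)$.
\end{claim}
\begin{proof}
Choose $\pi_e \in \Sym(\Lambda)$ so that $(\pi_e x)_w = x_{a_{e,1}^{-1}wa_{e,1}}$ for all $x \in A^\Lambda$ and $w \in \Lambda_e$. We have $F|_1(y)(e,1) = F_{(1,e)}(a_{e,1}y)$ and
\[
(a_{e,1}y)_{(w,e)} = y|_{a_{e,1}^{-1}wa_{e,1}}(e,1).
\]
Since layers $0$ and $1$ of $F|_1$ lie in $\mathcal{D}$ with probability at least $1 - \delta$, each of the words
\[
\big(g_e(p(e))\big)_{e \in E} \qquad \text{and} \qquad \big(g_e(\tau_e\pi_e p(e))\big)_{e \in E}
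\]
has expected Hamming distance $O(\delta m)$ from $\mathcal{D}$. Let $f_0(p)$ and $f_1(p)$ be nearest elements of $\mathcal{D}$ to these two words, and put
\[
\delta_e \defeq \PP\big(f_0(p)(e) \neq g_e(p(e))\big) + \PP\big(f_1(p)(e) \neq g_e(\tau_e\pi_e p(e))\big).
\]
Then $\avg_e\delta_e = O(\delta)$. Fix $\tau \in T$. By Markov's inequality, at least $m/(4|T|)$ indices have $\tau_e = \tau$ and $\delta_e = O(\delta)$. Among them there is a set $E'$ of size at least $m/(4|T|L!) \geq 20\eta m$ on which $\pi_e$ takes a constant value $\pi^\tau$. Since $\tau\pi^\tau p$ has the law of $p$,
\[
\PP\big(f_1(p)(e) \neq f_0(\tau\pi^\tau p)(e)\big) \leq \delta_e = O(\delta) \qquad \text{for all } e \in E'.
\]
Distinct elements of $\mathcal{D}$ differ on at least half of $E'$. Hence $f_1(p) = f_0(\tau\pi^\tau p)$ with probability $1 - O(\delta)$. Comparing this with the case $\tau = 1$, we find that $f_0(\tau\pi^\tau p) = f_0(\pi^1 p)$ with probability $1 - O(\delta)$. The function $p \mapsto (\widehat{f_0(p)(e)})_e$ is at squared distance $O(\delta)$ from $\Phi$, and $T$ is symmetric, so the claim follows.
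\end{proof}

\begin{claim}\label{claim:invariant}
We have $\|\Phi - \Pi_\Delta\Phi\|^2 \leq O(\sqrt{\delta}) + L!/D(r_0)$.
\end{claim}
\begin{proof}
Let $\zeta \defeq \Phi - \Pi_\Delta\Phi$ and $M \defeq \avg_{\pi \in \Sym(\Lambda)}\langle\cdot,\pi\zeta\rangle\pi\zeta$. This is a positive operator on the kernel of $\Pi_\Delta$, of rank at most $L!$ and trace $\|\zeta\|^2 \leq 1$. It does not change when $\zeta$ is replaced by $\pi\zeta$. By Claim~\ref{claim:twist}, the operator $\tau M\tau^{-1} - M$ has trace norm $O(\sqrt{\delta})$ for each $\tau \in T$. The Powers--St\o rmer inequality \cite{PS} states that $\|M_1^{1/2} - M_2^{1/2}\|_{\mathrm{HS}}^2 \leq \tr|M_1 - M_2|$ for positive operators $M_1$ and $M_2$. Together with \eqref{eq:T} for the conjugation representation, it shows that the average $M'$ of the conjugates of $M^{1/2}$ satisfies $\|M^{1/2} - M'\|_{\mathrm{HS}}^2 = O(\sqrt{\delta})$. The group $\Delta$ acts through a $D(r_0)$-quasirandom quotient, so Lemma~\ref{lemma:quasi} gives
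\[
\|M'\|_{\mathrm{HS}}^2 \leq (\tr M^{1/2})^2/D(r_0) \leq L!/D(r_0).
\]
Finally, $\|\zeta\|^2 = \|M^{1/2}\|_{\mathrm{HS}}^2 = \|M^{1/2} - M'\|_{\mathrm{HS}}^2 + \|M'\|_{\mathrm{HS}}^2$.
\end{proof}

Let $\xi_e \defeq \widehat{F_{(1,e)}}$, and let $\overline{\xi}_e$ be its conditional expectation given $p(e)$. The variable $p(e)$ is uniform on $A^\Lambda = A_1^\Lambda \times A_2^\Lambda$, and we regard $\overline{\xi}_e$ as a function on that set. Then $\Pi_\Delta\overline{\xi}_e$ is the best approximation to $\xi_e$ by a $\Delta$-invariant function of $p(e)$. The $e$-th entry of $\Pi_\Delta\Phi$ is one such function. So the choice of the maps $g_e$ and Claim~\ref{claim:invariant} give
\begin{equation}\label{eq:inv}
\avg_e\EE\|\xi_e - \Pi_\Delta\overline{\xi}_e\|^2 \leq O(\sqrt{\delta}) + 2L!/D(r_0) \leq 1/100
\end{equation}
when $\delta$ is small and $r_0$ is large.

We now use that $F_{(1,e)}$ is an $N$-step function. It implies that $\overline{\xi}_e = \sum_{i=1}^N\phi_i \otimes \psi_i$, where the $\phi_i$ are nonnegative functions on $A_1^\Lambda$ with sum $1$, and the $\psi_i$ map $A_2^\Lambda$ to probability vectors. Put $\phi_i^0 \defeq \phi_i - \EE\phi_i$ and $\psi \defeq \sum_i(\EE\phi_i)\psi_i$. With $g$ ranging over the image of $\Delta$ in $\mathrm{GL}(A)$, Lemma~\ref{lemma:quasi} yields
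\[
\|\Pi_\Delta(\phi_i^0 \otimes \psi_i)\|^2 = \avg_g\langle g\phi_i^0,\phi_i^0\rangle\langle g\psi_i,\psi_i\rangle \leq \avg_g|\langle g\phi_i^0,\phi_i^0\rangle| \leq \|\Pi_\Delta\phi_i^0\|^2 + D(r)^{-1/2}.
\]
The function $\Pi_\Delta\phi_i^0$ is invariant, has mean zero, and is bounded by $1$. By \eqref{eq:orbit}, the right side tends to $0$ as $r \to \infty$, uniformly in $A_1$, $A_2$, $\Lambda$, and the functions involved. So if $r$ is large in terms of $N$, then $\|\Pi_\Delta\overline{\xi}_e - 1 \otimes \Pi_\Delta\psi\| \leq 1/10$ for all $e$. If $|K|^L2^{-r_0} \leq 1/200$, then \eqref{eq:orbit} also shows that $\Pi_\Delta\psi$ is within $1/10$ of a constant. Combining these bounds with \eqref{eq:inv}, we get $\avg_e\EE\|\xi_e - \EE\xi_e\|^2 \leq (3/10)^2 < 1/10$. The lemma follows from \eqref{eq:round}.
\end{proof}

\subsection{Finishing the proof}

Fix $\delta < 1/10$, $\epsilon$, $n$, and $r_0$ as in Lemma~\ref{lemma:main}. We may assume that $|K| \geq 100$. From now on, all colorings take values in $K^{E \times J}$, and statistics are taken with respect to $S$ and $k \defeq |K^{E \times J}|$. These data do not depend on $r$.

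The duality between $V_r^+$ and $V_r^-$ defines a $K$-labeling $F^r$ of $\alpha(V_r^+) \times \alpha(V_r^-)$ by
\[
F^r_\sigma(x,y) \defeq \langle x_\sigma, y_\sigma\rangle.
\]
With probability at least $1 - 2\epsilon$, we have $x|_1 \in \Code_d(V_r^+)$ and $y|_1 \in \Code_d(V_r^-)$. The pairing is $\Delta$-invariant, and pairing two polynomials of degree less than $d$ gives one of degree less than $2d$. Also, $x_\sigma$ and $y_\sigma$ are independent and uniform. Thus
\begin{equation}\label{eq:pairing}
\PP(F^r|_1 \notin \Code) \leq 2\epsilon \qquad \text{and} \qquad \PP(F^r_\sigma = b) \leq 2/|K| \quad \text{for all } \sigma \in \Sigma,\ b \in K.
\end{equation}

\begin{lemma}\label{lemma:transfer}
There is $\epsilon' > 0$ with the following property. Let $F$ be a $K$-labeling of an action, and let $c'$ be a coloring of another action whose statistic is within $\epsilon'$ of that of $F|_1$. Define a labeling $F'$ by $F'_{(1,e)}(x) \defeq c'(x)(e,0)$. Then the laws of $F'|_1$ and $F|_1$ are within $\epsilon$ in total variation.
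\end{lemma}
\begin{proof}
The coloring $c \defeq F|_1$ satisfies $c(x)(e,j) = c(a_{e,j}x)(e,0)$ for all $e$ and $j$. The probabilities of these identities, and the law of a coloring, are linear functions of its statistic. If $\epsilon'$ is small, then the laws of $c'$ and $c$ are within $\epsilon/2$, and $c'$ satisfies all the identities with probability at least $1 - \epsilon/2$. Wherever it does, $F'|_1 = c'$.
\end{proof}

Note that if $c'$ is an $N$-step function, then so is every $F'_{(1,e)}$.

\begin{proof}[Proof of Theorem~\ref{theo:main}]
\ref{item:square} Let $\beta_r$ be the disjoint union of $\alpha(V_r^+)$ and $\alpha(V_r^-)$, each with mass $1/2$. It is a free action, and $\beta_r \times \beta_r$ consists of four invariant blocks of mass $1/4$. Label the two mixed blocks using the pairing and the other two by the constant $0$. By \eqref{eq:pairing}, the view of this labeling lies in $\Code$ with probability at least $1 - 2\epsilon$, and the label of a site lies in any given four-element set with probability at most $1/2 + 4/|K|$.

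Suppose that squaring is continuous on $\FW_\G$. Apply Theorem~\ref{theo:step}(c) to the diagonal of $\FW_\G \times \FW_\G$ with tolerance $\epsilon'$ to obtain $N$, and take $r$ from Lemma~\ref{lemma:main}. By Lemma~\ref{lemma:transfer}, there is a labeling $F'$ of $\beta_r \times \beta_r$ by $N$-step functions such that $\PP(F'|_1 \notin \Code) \leq 3\epsilon$, and each $F'_{(1,e)}$ lies in any four-element set with probability less than $3/5$. On each block, the conditional probability that $F'|_1 \notin \Code$ is at most $12\epsilon = \delta$. So Lemma~\ref{lemma:main} applies to all four blocks. Averaging over them, we find $e$ and a set of at most four values that contains $F'_{(1,e)}$ with probability at least $9/10$. This is a contradiction.

\smallskip

\ref{item:order} We first check that the coordinate projection is a factor map $\alpha(A \oplus A') \to \alpha(A)$. We can write $h_{A \oplus A'}(x,x') = h_A(x)h^x(x')$, where $h^x$ is the density of a mixture of the uniform measures on $\Code_d(A')$ and on $(A')^{E \times J}$. Each $h^x$ is a local density. By Proposition~\ref{prop:riesz}, integrating out the $A'$-coordinates on a $4$-closed set therefore leaves just the product of the factors $h_A$, as required.

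Let $\alpha_r^\pm$ be the inverse limit of the actions $\alpha(V_r^\pm \oplus \cdots \oplus V_i^\pm)$ as $i \to \infty$. It has $\alpha_{r+1}^\pm$ and $\alpha(V_r^\pm)$ as factors. By Proposition~\ref{prop:props}(c), it is free, and its Koopman representation on mean zero functions embeds into a multiple of $\lambda$. Define
\[
\fa_i \defeq [\alpha^+_{r_0+i}], \qquad \fb \defeq [\alpha^-_{r_0}], \qquad \text{and} \qquad \fc \defeq \lim_{i \to \infty}\fa_i \times \fb.
\]
The limit exists in $\FW_\G$ because the sequence is decreasing, and $\fc \preceq \fa_i \times \fb$ for all $i$. Let $u$ be a limit point, as $r \to \infty$, of the statistics of the colorings $F^r|_1$. The $r$-th statistic lies in $\theta_{S,k}(\fa_i \times \fb)$ whenever $r \geq r_0 + i$. Hence $u \in \theta_{S,k}(\fc)$.

Suppose that $\fa \preceq \fa_i$ for all $i$ and that $\fc \preceq \fa \times \fb$. By Theorem~\ref{theo:step}(a), for some $N$ there is an $N$-step function for $\fa \times \fb$ whose statistic is within $\epsilon'/4$ of $u$. Take $r$ from Lemma~\ref{lemma:main}. Since $\fa \preceq [\alpha_r^+]$, Theorem~\ref{theo:step}(b) gives an $N$-step function for $\alpha_r^+ \times \alpha_{r_0}^-$ whose statistic is within $\epsilon'/3$ of $u$. Approximate the two partitions that define it by partitions of finite stages of the inverse limits. This produces an $N$-step function for some product $\alpha(A_1) \times \alpha(A_2)$, with $A_1$ of level $r$ and $A_2$ of level $r_0$, whose statistic is within $\epsilon'/2$ of $u$. That statistic is within $\epsilon'$ of the statistic of $F^{r'}|_1$ for some $r'$.

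By Lemma~\ref{lemma:transfer} and \eqref{eq:pairing}, we obtain a labeling $F'$ of $\alpha(A_1) \times \alpha(A_2)$ by $N$-step functions such that $\PP(F'|_1 \notin \Code) \leq 3\epsilon \leq \delta$ and $\PP(F'_{(1,e)} = b) \leq 2/|K| + \epsilon < 1/10$ for all $e$ and $b$. This contradicts Lemma~\ref{lemma:main}.

In particular, $\fa \defeq \lim_i\fa_i$ satisfies $\fa \times \fb \neq \fc = \lim_i(\fa_i \times \fb)$, so multiplication by $\fb$ is discontinuous.
\end{proof}

\end{document}
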